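# Sectors of reflective centers and the Müger center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a braided finite tensor category over an algebraically closed field, and let $\mathcal M$ be a finite $\mathcal C$-module category. We give necessary and sufficient conditions for the reflective center $\mathcal E_{\mathcal C}(\mathcal M)$ of Laugwitz, Walton and Yakimov to be semisimple, to be exact, and to be indecomposable, and we parametrize its indecomposable summands. No assumption is made on the braiding or on the characteristic.

The proofs rest on a reduction theorem for braided module categories. These fall into sectors indexed by the maximal ideals of the coend of the Müger center. Each sector is the module theory of a finite tensor category whose dimension is at most that of the Müger center. We also show that weakly factorizable braided module categories are nondegenerate, and we derive consequences for reflective algebras.

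## 1. Introduction

Braided module categories [Br] are the categorical form of quantum $K$-matrices [Ko]. Laugwitz, Walton and Yakimov [LWY] attach to each module category $\mathcal M$ over a braided category $\mathcal C$ a braided module category $\mathcal E_{\mathcal C}(\mathcal M)$, its *reflective center*. For a quasitriangular Hopf algebra $H$ and an $H$-comodule algebra $A$, it is represented by the *reflective algebra* $R_H(A)$. Their Theorem A(b) gives sufficient conditions for $\mathcal E_{\mathcal C}(\mathcal M)$ to be finite or semisimple.

Later work has gone in the following directions.

1. Schauenburg [Sc] and Walton–Yadav [WY] describe reflective centers as modules over a braided Hopf algebra; compare [BBJ]. Nondegenerate braided module categories are introduced in [WY].
2. Sugitani [Su] proves that $R_H(A)\cong A\otimes H$ for factorizable $H$. For general $H$, that paper describes one quotient of $R_H(A)$, and shows that $R_H(A)$ is $H$-simple exactly when $H$ is factorizable and $A$ is simple.
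3. Décoppet's relative cofactorizability theorem [Dé] governs the braided module categories on which the Müger center braids trivially. See [DN, Proposition 4.17] for nondegenerate fusion categories.
4. For fusion categories in characteristic zero, Johnson-Freyd and Reutter [JFR] count the connected components of the 2-category of semisimple braided module categories. The Drinfeld center is decomposed in this setting in [DGNO, LZ]. For Drinfeld centers of nonsemisimple tensor 2-categories, see [DSZ].

This suggests two questions about an arbitrary braided finite tensor category $\mathcal C$.

- (Q1) Precisely when is $\mathcal E_{\mathcal C}(\mathcal M)$ semisimple, exact, or indecomposable?
- (Q2) What are the braided module categories on which the Müger center braids nontrivially?

We begin with (Q2). Let $\mathcal S$ be the Müger center of $\mathcal C$, and let $\mathcal O=\int^{X\in\mathcal S}X^*\otimes X$. The commutative algebra $\mathcal O$ acts on every object of a braided module category. We say that such a category *lies in the sector $\mathfrak m$* if it is killed by the maximal ideal $\mathfrak m\subset\mathcal O$. Every indecomposable exact braided module category lies in a unique sector.

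We say that $\mathcal S$ is of *group type* if $\mathcal S\simeq\mathrm{Rep}(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. Here $z=1$ in characteristic 2, and the characteristic may divide $|G|$. In this case the sectors are the conjugacy classes of $G$.

**Theorem A** (Lemma 4.2, Theorem 5.3, Proposition 5.5). *Each sector $\mathfrak m$ contains an indecomposable exact braided module category $\mathcal B_{\mathfrak m}$. Let $\mathcal D_{\mathfrak m}$ be its category of braided module endofunctors.*

(a) *$\mathcal D_{\mathfrak m}$ is a finite tensor category of dimension $\mathrm{FPdim}(\mathcal S)/\mathrm{FPdim}(\mathcal O/\mathfrak m)$. Its Drinfeld center is a minimal nondegenerate extension of the category of $\mathcal O/\mathfrak m$-modules in $\mathcal S$.*

(b) *The 2-category of finite braided module categories in the sector $\mathfrak m$ is equivalent to that of finite right $\mathcal D_{\mathfrak m}$-module categories. The equivalence preserves and reflects exactness and indecomposability.*

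Our main result answers (Q1).

**Theorem B** (Proposition 3.1, Theorems 6.1–6.3). *Let $\mathcal M$ be a nonzero finite $\mathcal C$-module category.*

(a) *$\mathcal E_{\mathcal C}(\mathcal M)$ is finite. It is exact (resp. indecomposable) over $\mathcal Z(\mathcal C)$ if and only if $\mathcal M$ is so over $\mathcal C$.*

(b) *Its indecomposable $\mathcal C$-module summands correspond to the pairs consisting of a sector $\mathfrak m$ and an indecomposable $\mathcal D_{\mathfrak m}$-module summand of $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$.*

(c) *It is exact over $\mathcal C$ if and only if $\mathcal S$ is of group type and $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$ is exact over $\mathcal S$ for each of the finitely many sectors $\mathfrak m$.*

(d) *It is semisimple if and only if $\mathcal M$ is semisimple, $\mathcal S$ is of group type, and the projective cover of $\mathbf 1$ in $\mathcal C$ lies in $\mathcal S$. In characteristic zero, this happens if and only if $\mathcal C$ and $\mathcal M$ are semisimple.*

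The part of Theorem A(b) in which $\mathfrak m$ is the augmentation ideal is a form of the result in item 3, and it matches the quotient studied in [Su]. Example 6.6 shows that this sector alone does not decide exactness.

The next result settles the converse of an implication proved in [WY].

**Corollary C** (Corollary 6.4). *An indecomposable exact braided module category is weakly factorizable if and only if it is nondegenerate. This holds if and only if $\mathcal C$ is nondegenerate, and the module category is then equivalent to $\mathcal C$.*

Consequences for $R_H(A)$ appear in Corollary 6.5. When $\mathcal S$ is not of group type, $\mathcal E_{\mathcal C}(\mathcal M)$ is a nilpotent thickening of the sum of its sectors. Theorem B covers that case, but we do not describe the thickening itself.

## 2. Preliminaries on tensor categories and braided module categories

### 2.1. Standing notation

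We use the terminology of [EGNO].

- $\Bbbk$ is algebraically closed. Categories are $\Bbbk$-linear, abelian and finite.
- Associativity constraints and identity tensor factors are suppressed.
- A full subcategory is *closed* if it is stable under finite sums and subquotients. Tensor subcategories are closed.
- $(\mathcal C,c)$ is a braided finite tensor category. Objects of its Müger center $\mathcal S$ are called *transparent*. The largest transparent subobject of $Y$ is $Y_{\mathcal S}$.
- $\mathcal C_A$ denotes right modules over an algebra $A$ in $\mathcal C$. Every finite $\mathcal C$-module category has this form.
- $\mathrm{Fun}_{\mathcal C}$ denotes right exact module functors. A *summand* of a module category means an indecomposable module summand.
- An object of $\mathcal Z(\mathcal C)$ has a half-braiding $c^V_X\colon X\otimes V\to V\otimes X$. For $Y\in\mathcal C$, put $Y^+=(Y,c_{X,Y})$ and $Y^-=(Y,c_{Y,X}^{-1})$. These objects form tensor subcategories $\mathcal C^\pm$, with intersection $\mathcal S$.

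### 2.2. Results from the literature

**(P1) Surjective functors** [EO, EGNO]. In a finite tensor category, projective and injective objects coincide and form a tensor ideal. A surjective tensor functor $\Phi\colon\mathcal C_1\to\mathcal C_2$ preserves projectives, and every projective of $\mathcal C_2$ is a summand of the image of a projective. Its right adjoint satisfies $\mathrm{FPdim}\,\Phi^R(\mathbf 1)=\mathrm{FPdim}\,\mathcal C_1/\mathrm{FPdim}\,\mathcal C_2$.

**(P2) Exact module categories** [EO, EGNO]. An additive module functor out of an exact module category $\mathcal B$ is exact. Suppose that $\mathcal B$ is also indecomposable. Then a nonzero such functor is faithful, and $\mathrm{Fun}_{\mathcal C}(\mathcal B,\mathcal B)$ is a finite tensor category of dimension $\mathrm{FPdim}\,\mathcal C$.

For $V\in\mathcal Z(\mathcal C)$, let $\alpha(V)$ be the functor $V\triangleright-$ with module constraint $(c^V)^{-1}$. Then $\alpha\colon\mathcal Z(\mathcal C)\to\mathrm{Fun}_{\mathcal C}(\mathcal B,\mathcal B)$ is a surjective tensor functor. It lifts to an equivalence onto the center of its target, with half-braidings given by the module constraints.

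**(P3) Exact algebras** [CSZ, Theorem 7.1]. For an algebra $A$ in a finite tensor category, the following are equivalent: its category of modules is exact; $A$ has no nonzero nilpotent ideal; $A$ is a finite product of simple algebras.

If $\Gamma$ is a simple commutative algebra in $\mathcal C$, then $\mathcal C_\Gamma$ is a finite tensor category [SY, Lemma 2.3]. By (P1), its dimension is $\mathrm{FPdim}\,\mathcal C/\mathrm{FPdim}\,\Gamma$.

**(P4) Centralizers and coends** [Sh1]. Drinfeld centers are nondegenerate. A tensor subcategory $\mathcal T$ of a nondegenerate category $\mathcal Z$ satisfies $\mathcal T''=\mathcal T$ and $\mathrm{FPdim}\,\mathcal T\cdot\mathrm{FPdim}\,\mathcal T'=\mathrm{FPdim}\,\mathcal Z$, where the prime denotes the centralizer.

The coend $L=\int^{X\in\mathcal C}X^*\otimes X$ is a Hopf algebra of dimension $\mathrm{FPdim}\,\mathcal C$. The coend taken over a closed subcategory embeds in $L$. In particular, $\mathcal O$ is a Hopf subalgebra of $L$.

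**(P5) Adjoints** [Sh2]. Let $I$ and $R$ be the left and right adjoints of the forgetful functor $\mathcal Z(\mathcal C)\to\mathcal C$. Then $I(\mathbf 1)\cong R(\delta)$ for an invertible object $\delta\in\mathcal C$.

**(P6) Fiber functors.** In characteristic zero, a finite symmetric tensor category has a symmetric tensor functor to $\mathrm{sVec}$ [De]. In characteristic $p>2$, this remains true if all simple objects are invertible [EG1]. Under the same assumption with $p=2$, there is such a functor to the category $\mathrm{Ver}_4^+$ of modules over $\Bbbk[d]/(d^2)$, with $d$ primitive and $R$-matrix $1\otimes1+d\otimes d$ [EG2].

### 2.3. Reflective centers

A *reflection* on $M\in\mathcal M$ is a natural automorphism $e_X$ of $X\triangleright M$ such that

$$e_{X\otimes Y}=(X\triangleright e_Y)\,c_{Y,X}\,(Y\triangleright e_X)\,c_{Y,X}^{-1}.\tag{2.1}$$

A module category is *braided* if its objects carry reflections $e_{X,M}$, natural in $M$, with

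$$e_{X,Y\triangleright M}=c_{Y,X}\,(Y\triangleright e_{X,M})\,c_{X,Y}.\tag{2.2}$$

For instance, $\mathcal C$ is braided by $e_{X,M}=c_{M,X}c_{X,M}$.

A module functor $F$ is *braided* if $F(e_{X,M})=e_{X,F(M)}$ under its module constraint. We write $\mathrm{Fun}_{\mathrm{br}}$ for the full subcategory of $\mathrm{Fun}_{\mathcal C}$ on such functors. Adjoints of braided functors are braided: one applies the adjunction bijection and uses naturality of $e$ with respect to the unit or counit.

The reflective center $\mathcal E_{\mathcal C}(\mathcal M)$ consists of the objects of $\mathcal M$ equipped with a reflection. By [LWY, Section 4], $\mathcal Z(\mathcal C)$ acts on it by

$$V\triangleright(M,e)=\big(V\triangleright M,\ c_{V,X}\,(V\triangleright e_X)\,c^V_X\big).\tag{2.3}$$

Restricting to $\mathcal C^+$ gives its braided $\mathcal C$-module structure.

Let $\iota_X\colon X^*\otimes X\to L$ be the structure maps of the coend. The formula

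$$\rho\circ(\iota_X\triangleright M)=(\mathrm{ev}_X\triangleright M)(X^*\triangleright e_X)\tag{2.4}$$

identifies reflections on $M$ with $L$-module structures $\rho\colon L\triangleright M\to M$; see [BBJ, Sc, WY].

## 3. Reflective centers as modules in the Drinfeld center

In this section we realize $\mathcal E_{\mathcal C}(\mathcal M)$ inside $\mathcal Z(\mathcal C)$ and construct a family of projective objects.

**Proposition 3.1.** *There is an isomorphism $\mathcal E_{\mathcal C}(\mathcal C_A)\cong\mathcal Z(\mathcal C)_{A^-}$ of $\mathcal Z(\mathcal C)$-module categories. Theorem B(a) holds.*

*Proof.* Put $e_X=c_{V,X}c^V_X$. The half-braiding axiom becomes

$$e_{X\otimes Y}=c_{X,Y}^{-1}(Y\otimes e_X)\,c_{X,Y}\,(X\otimes e_Y).$$

By naturality with respect to $c_{X,Y}$, this is (2.1) for the pair $(Y,X)$. Thus $\mathcal E_{\mathcal C}(\mathcal C)\cong\mathcal Z(\mathcal C)$, and (2.3) is left multiplication.

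The reflection on $V\otimes Y^-$ is $e_X\otimes Y$. So a reflection on a right $A$-module $V$ is $A$-linear exactly when the action $V\otimes A^-\to V$ is a morphism of $\mathcal Z(\mathcal C)$. This gives the isomorphism, and hence finiteness.

Since $\mathcal C^-$ is closed, $A$ and $A^-$ have the same ideals and the same product decompositions. Now apply (P3). ∎

We identify $\mathcal M$ with the closed subcategory of objects $(M,\mathrm{id})$. Let $\mathrm{Inv}(N)$ be the largest subobject of $N$ in this subcategory, so that $\mathrm{Inv}$ is right adjoint to the inclusion.

**Lemma 3.2.** *For $Y\in\mathcal C$, $M\in\mathcal M$ and $N\in\mathcal E_{\mathcal C}(\mathcal M)$,*

$$\mathrm{Inv}(Y^-\triangleright N)=Y\triangleright\mathrm{Inv}(N),\qquad \mathrm{Inv}(Y^+\triangleright M)=Y_{\mathcal S}\triangleright M.$$

*Proof.* The inclusion of $\mathcal M$ commutes with the action of $\mathcal C^-$. By rigidity, so does its right adjoint.

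For the second formula, use Proposition 3.1. The largest subobject of an $A^-$-module lying in $\mathcal C^-$ is a submodule, so we may compute in $\mathcal Z(\mathcal C)$. There $\mathrm{Inv}$ also commutes with right multiplication by $\mathcal C^-$, and $\mathrm{Inv}(Y^+)=Y_{\mathcal S}$. ∎

Let $\mathcal E_{\mathcal C}(\mathcal M)_1$ be the closed subcategory of objects with $e_X=\mathrm{id}$ for all $X\in\mathcal S$. In $\mathcal Z(\mathcal C)$, the reflection $e_X$ is the double braiding with $X^+$. Hence $\mathcal E_{\mathcal C}(\mathcal C)_1$ is the centralizer $\mathcal S'$ of $\mathcal S$ in $\mathcal Z(\mathcal C)$.

**Proposition 3.3.** *Let $P$ be projective in $\mathcal C$.*

(a) *If $Q$ is projective in $\mathcal M$, then $P^+\triangleright Q$ is projective in $\mathcal E_{\mathcal C}(\mathcal M)_1$.*

(b) *If $P$ is a generator, then $\mathrm{Inv}(P^+\triangleright-)\colon\mathcal E_{\mathcal C}(\mathcal M)_1\to\mathcal M$ is exact and faithful.*

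*Proof.* The subcategories $\mathcal C^+$ and $\mathcal C^-$ are each other's centralizers. So the tensor subcategory that they generate has centralizer $\mathcal C^+\cap\mathcal C^-=\mathcal S$, and by (P4) it equals $\mathcal S'$. Thus $X\boxtimes Y\mapsto X^+\otimes Y^-$ is a surjective tensor functor $\mathcal C\boxtimes\mathcal C\to\mathcal S'$.

Let $P_1$ be projective in $\mathcal C$. By (P1), $P^+\otimes P_1^-$ is projective in $\mathcal S'$, and it is a generator if $P$ and $P_1$ are. The same then holds for the free module $P^+\otimes P_1^-\otimes A^-$ in $\mathcal S'_{A^-}=\mathcal E_{\mathcal C}(\mathcal C_A)_1$. Every projective $Q$ is a summand of some $P_1\otimes A$, so (a) follows.

For (b), take a projective generator $Q$ and note that

$$\mathrm{Hom}\big(Q,\mathrm{Inv}(P^+\triangleright N)\big)\cong\mathrm{Hom}\big((P^*)^+\triangleright Q,\,N\big).$$

The first argument on the right is a projective generator. ∎

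**Lemma 3.4.** *For a braided module category $\mathcal B$, forgetting reflections gives an equivalence $\mathrm{Fun}_{\mathrm{br}}(\mathcal B,\mathcal E_{\mathcal C}(\mathcal M))\simeq\mathrm{Fun}_{\mathcal C}(\mathcal B,\mathcal M)$.*

*Proof.* A module functor $F$ lifts to $b\mapsto(F(b),F(e_{-,b}))$. The lift is a module functor by (2.2). It is braided, and it is the only braided lift. Module transformations commute with these reflections. ∎

## 4. Sectors of braided module categories

### 4.1. The action of $\mathcal O$

Let $\mathcal N$ be a braided module category. Restricting (2.4) gives natural actions $\rho_N\colon\mathcal O\triangleright N\to N$. These determine, and are determined by, the $e_{X,N}$ with $X\in\mathcal S$. As $\mathcal O$ is transparent, (2.2) gives

$$\rho_{Y\triangleright N}=(Y\triangleright\rho_N)\,c_{\mathcal O,Y}.\tag{4.1}$$

For an ideal $J\subset\mathcal O$, let $JN$ be the image of $J\triangleright N\to N$. By (4.1), $N\mapsto JN$ is an additive module functor. The objects with $JN=0$ form a closed braided module subcategory $\mathcal N_J$, and braided functors preserve these subcategories. For the augmentation ideal $\mathcal O^+$, we have $\mathcal E_{\mathcal C}(\mathcal M)_{\mathcal O^+}=\mathcal E_{\mathcal C}(\mathcal M)_1$.

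Let $\mathfrak r$ be the largest nilpotent ideal of $\mathcal O$. By (P3), $\mathcal O/\mathfrak r=\prod_{\mathfrak m}\mathcal O/\mathfrak m$, a finite product over the maximal ideals. Its idempotents act by module transformations, so

$$\mathcal N_{\mathfrak r}=\bigoplus_{\mathfrak m}\mathcal N_{\mathfrak m}.\tag{4.2}$$

This subcategory contains every simple object, since $\mathfrak r$ is nilpotent.

**Lemma 4.1.** *If $\mathcal M\ne0$, then no nonzero ideal of $\mathcal O$ kills $\mathcal E_{\mathcal C}(\mathcal M)$.*

*Proof.* For $0\ne M\in\mathcal M$, the free $L$-module $L\triangleright M$ is an object of $\mathcal E_{\mathcal C}(\mathcal M)$. By (P4), $J(L\triangleright M)$ contains $J\triangleright M$. ∎

**Lemma 4.2.** *Let $\mathcal N$ be a braided module category.*

(a) *If $\mathcal N$ is exact, then $\mathcal N=\bigoplus_{\mathfrak m}\mathcal N_{\mathfrak m}$.*

(b) *In general, the summands of $\mathcal N$ correspond bijectively to those of $\bigoplus_{\mathfrak m}\mathcal N_{\mathfrak m}$.*

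(c) *Each sector contains an indecomposable exact braided module category.*

*Proof.* (a) The functor $N\mapsto\mathfrak rN$ is exact by (P2), and it vanishes on simple objects. Hence it is zero.

(b) Summands correspond to classes of simple objects under the equivalence relation generated by two conditions on a pair $S,T$: that $\mathrm{Ext}^1(S,T)\ne0$, or that $T$ is a composition factor of some $X\triangleright S$.

Take an extension $0\to T\to N\to S\to0$ of simple objects with $N\notin\mathcal N_{\mathfrak r}$. Since $\mathfrak r$ kills $S$ and $T$, its action on $N$ factors through a nonzero map $\mathfrak r\triangleright S\to T$. So $S$ and $T$ are already related by the second condition. Thus $\mathcal N$ and $\mathcal N_{\mathfrak r}$ define the same relation.

(c) Let $\mathcal N=\mathcal E_{\mathcal C}(\mathcal C)$, and let $J$ be the product of the maximal ideals other than $\mathfrak m$. If $\mathcal N_{\mathfrak m}=0$, then $J$ kills all simple objects. A power $J^n$ then kills $\mathcal N$, so $J^n=0$ by Lemma 4.1. This contradicts $J^n+\mathfrak m=\mathcal O$.

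Hence $\mathcal N_{\mathfrak m}\simeq\mathcal C_B$ for an algebra $B\neq0$. The modules over a simple quotient of $B$ form a closed module subcategory, which inherits the braiding. It is indecomposable and exact by (P3). ∎

### 4.2. Müger centers of group type

**Proposition 4.3.** *We have $\mathfrak r=0$ if and only if $\mathcal S$ is of group type. The maximal ideals of $\mathcal O$ then correspond to the conjugacy classes of $G$.*

*Proof.* For $\mathcal S=\mathrm{Rep}(G,z)$, the algebra $\mathcal O$ is $\Bbbk^G$ with the conjugation action. This gives one implication and the last sentence.

Suppose that $\mathfrak r=0$. By (P3), $\mathcal O^+$ is a direct factor of $\mathcal O$. So $\mathcal O$ has an integral $\Lambda\colon\mathbf 1\to\mathcal O$ with $\varepsilon\Lambda=1$. A Hopf algebra with such an integral is separable by Maschke's argument, and hence exact.

If $\Phi\colon\mathcal S\to\mathcal T$ is a surjective symmetric tensor functor, then the coend $\mathcal O_{\mathcal T}$ is a Hopf quotient of $\Phi(\mathcal O)$. It therefore also has such an integral, and is a product of simple commutative algebras.

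We claim that $\mathcal S$ has a symmetric tensor functor to $\mathrm{sVec}$, or to $\mathrm{Vec}$ if $p=2$. In characteristic zero this is (P6).

In characteristic $p$, choose a simple commutative algebra $\Gamma\in\mathcal S$ of maximal length. Lengths are bounded, by the dimension formula in (P3). Put $\mathcal T=\mathcal S_\Gamma$. By maximality, the unit is the only simple commutative algebra in $\mathcal T$, so $\mathcal O_{\mathcal T}\cong\mathbf 1^{\oplus n}$. For a simple $X\in\mathcal T$, the object $X^*\otimes X$ embeds in $\mathcal O_{\mathcal T}$ by (P4), and $\mathrm{Hom}(X^*\otimes X,\mathbf 1)=\Bbbk$. Hence $X$ is invertible, and (P6) applies to $\mathcal T$.

It remains to exclude a surjection $\mathcal S\to\mathrm{Ver}_4^+$, as the only proper tensor subcategory of $\mathrm{Ver}_4^+$ is $\mathrm{Vec}$. Given such a surjection, the coend of $\mathrm{Ver}_4^+$, which has dimension 2, would be $\mathbf 1\times\mathbf 1$. Its second character would give a nontrivial tensor automorphism of the identity functor. But $\Bbbk[d]/(d^2)$ has no nontrivial grouplike element. This proves the claim.

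By reconstruction, $\mathcal S\simeq\mathrm{Rep}(G,z)$ for a finite supergroup scheme $G$ whose function algebra is the image of $\mathcal O$. That algebra is separable and supercommutative, so $G$ is a finite group. ∎

## 5. Reduction of a sector to a tensor category

### 5.1. Averaging module functors

We now turn module functors into braided ones. The construction is modeled on taking coinvariants of a Hopf module.

Let $F\colon\mathcal N\to\mathcal B$ be an exact module functor between braided module categories. On $X\triangleright F(N)$, consider the automorphisms

$$e_X=e_{X,F(N)},\qquad a_X=F(e_{X,N}),\qquad r_X=e_Xa_X^{-1}.$$

**Lemma 5.1.** *The following statements hold.*

(a) *$\widetilde F(N)=(F(N),r)$ defines an exact functor $\mathcal N\to\mathcal E_{\mathcal C}(\mathcal B)$, and $\widetilde F(Y\triangleright N)=Y^-\triangleright\widetilde F(N)$.*

(b) *$F^{\mathrm{br}}=\mathrm{Inv}\circ\widetilde F$ is a braided module subfunctor of $F$. Every module transformation from a braided functor to $F$ factors through it.*

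(c) *For $P\in\mathcal C$ and $F_1=\alpha(P^+)F$, we have $\widetilde{F_1}=P^+\triangleright\widetilde F$.*

*Proof.* (a) For $u\in\{e,a,r\}$, define automorphisms of $X\otimes Y\triangleright F(N)$ by

$$u^{(1)}=c_{Y,X}(Y\triangleright u_X)c_{Y,X}^{-1},\qquad u^{(2)}=X\triangleright u_Y,\qquad\sigma=c_{Y,X}c_{X,Y}.$$

By (2.2), the values of $e_X$ and $a_X$ at $Y\triangleright N$ are $e^{(1)}\sigma$ and $a^{(1)}\sigma$. So the value of $r_X$ at $Y\triangleright N$ is $r^{(1)}$, which is formula (2.3) for $Y^-$.

Both $e^{(1)}\sigma$ and $a^{(1)}\sigma$ commute with $a^{(2)}$. For the first, use naturality of the braiding of $\mathcal B$ with respect to $a_Y$. For the second, use naturality of the braiding of $\mathcal N$ with respect to $e_{Y,N}$. Hence $r^{(1)}$ commutes with $a^{(2)}$. Applying (2.1) to $e$ and $a$ gives

$$r_{X\otimes Y}=e^{(2)}e^{(1)}(a^{(1)})^{-1}(a^{(2)})^{-1}=e^{(2)}r^{(1)}(a^{(2)})^{-1}=r^{(2)}r^{(1)}.$$

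So $r$ is a reflection. It is natural in $N$, and $\widetilde F$ is exact because $F$ is.

(b) By (a) and Lemma 3.2, $F^{\mathrm{br}}$ is a module subfunctor. It is braided because $e=a$ on it. Module transformations commute with $e$ and $a$, hence with $r$, and $r=\mathrm{id}$ for braided functors.

(c) For $F_1$, the first two automorphisms are $c_{P,X}(P\triangleright e_X)c_{X,P}$ and $c_{X,P}^{-1}(P\triangleright a_X)c_{X,P}$. Their ratio is $c_{P,X}(P\triangleright r_X)c_{X,P}$. ∎

Call $F$ *$\mathcal O$-linear* if it commutes with the actions $\rho$. Equivalently, $\widetilde F$ takes values in $\mathcal E_{\mathcal C}(\mathcal B)_1$.

**Proposition 5.2.** *If $\mathcal N$ and $\mathcal B\neq0$ lie in the same sector $\mathfrak m$, then there is an exact faithful braided functor $\mathcal N\to\mathcal B$.*

*Proof.* The algebra $\Gamma=\mathcal O/\mathfrak m$ is simple, commutative and transparent. Write $\mathcal N$ as a category of modules in $\mathcal C$, and let $U_0\colon\mathcal N\to\mathcal C$ be the forgetful functor. The maps $U_0(\rho_N)$ make each $U_0(N)$ a $\Gamma$-module. By (4.1), we obtain an exact faithful module functor $U_0\colon\mathcal N\to\mathcal C_\Gamma$.

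Fix $0\ne b\in\mathcal B$. For $V\in\mathcal C_\Gamma$, let $V\triangleright_\Gamma b$ be the coequalizer of the two maps $V\otimes\Gamma\triangleright b\rightrightarrows V\triangleright b$. Then $-\triangleright_\Gamma b$ is a module functor $\mathcal C_\Gamma\to\mathcal B$ that sends $\Gamma$ to $b$. It is exact and faithful by (P2) and (P3).

Hence $F(N)=U_0(N)\triangleright_\Gamma b$ is exact and faithful. By (4.1), $\rho_{F(N)}$ is induced by the action of $\Gamma$ on $b$. On the other hand, $F(\rho_N)$ is induced by the action on $U_0(N)$. The two agree on the coequalizer, so $F$ is $\mathcal O$-linear.

Let $P$ be a projective generator of $\mathcal C$. By Lemma 5.1, the functor

$$(\alpha(P^+)F)^{\mathrm{br}}=\mathrm{Inv}(P^+\triangleright\widetilde F(-))$$

is braided. It is exact and faithful by Proposition 3.3(b). ∎

### 5.2. The reduction theorem

For the rest of Section 5, fix an indecomposable exact braided module category $\mathcal B$ in the sector $\mathfrak m$. Put

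$$\Gamma=\mathcal O/\mathfrak m,\qquad\mathcal A=\mathrm{Fun}_{\mathcal C}(\mathcal B,\mathcal B),\qquad\mathcal D=\mathrm{Fun}_{\mathrm{br}}(\mathcal B,\mathcal B).$$

Braided functors are closed under sums, subquotients, composition and adjoints. So $\mathcal D$ is a tensor subcategory of $\mathcal A$. By Lemma 5.1(b), the inclusion has right adjoint $(-)^{\mathrm{br}}$. Lemmas 3.2 and 5.1(c) give

$$\alpha(Y^+)^{\mathrm{br}}=\alpha(Y_{\mathcal S}).\tag{5.1}$$

In particular, $\alpha$ restricts to a tensor functor $\mathcal S\to\mathcal D$.

**Theorem 5.3.** *The assignment $\mathcal N\mapsto\mathrm{Fun}_{\mathrm{br}}(\mathcal B,\mathcal N)$ is an equivalence of 2-categories, from braided module categories in the sector $\mathfrak m$ to right $\mathcal D$-module categories. It preserves and reflects exactness, and it induces a bijection on summands.*

*Proof.* For an algebra $T$ in $\mathcal D$, let $\mathcal B^T$ be the category of modules over the monad $T$. Let $\mu\colon T(b)\to b$ be such a module. Since $e$ is natural and $T$ is braided,

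$$e_{X,b}(X\triangleright\mu)=(X\triangleright\mu)\,e_{X,T(b)}=(X\triangleright\mu)\,T(e_{X,b}).$$

So $e_{X,b}$ is $T$-linear, and $\mathcal B^T$ is a braided module category in the sector $\mathfrak m$.

Conversely, given $\mathcal N$ in this sector, take $U\colon\mathcal N\to\mathcal B$ from Proposition 5.2. Its left adjoint $U^L$ is braided, so $T=UU^L$ is an algebra in $\mathcal D$. As $U$ is exact and faithful, Beck's theorem gives an equivalence $\mathcal N\simeq\mathcal B^T$ of module categories. It is braided because $U$ is.

A braided functor $\mathcal B\to\mathcal B^T$ is an object of $\mathcal D$ with a left $T$-action. Thus $\mathrm{Fun}_{\mathrm{br}}(\mathcal B,\mathcal B^T)$ is the category ${}_T\mathcal D$ of left $T$-modules. Every right $\mathcal D$-module category has this form.

Next, right exact module functors $\mathcal B^T\to\mathcal B^{T_1}$ are the functors $W\otimes_T-$, for $(T_1,T)$-bimodules $W$ in $\mathcal A$. Such a functor is braided exactly when $W\in\mathcal D$. Indeed, $W$ is its composite with the free and forgetful functors, and $W\otimes_Tb$ is a quotient of $W(b)$. Bimodules in $\mathcal D$ also describe the right exact module functors ${}_T\mathcal D\to{}_{T_1}\mathcal D$. This proves the equivalence.

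Finally, write $\mathcal B=\mathcal C_B$, so that $\mathcal A$ consists of $B$-bimodules. Then $T$ is an algebra in $\mathcal C$ that receives an algebra map from $B$, and $\mathcal B^T=\mathcal C_T$. Its ideals in $\mathcal C$ are $B$-subbimodules, so they are its ideals in $\mathcal A$. Since $\mathcal D$ is closed, they are also its ideals in $\mathcal D$. Products of ideals agree in all three categories.

The claim on exactness now follows from (P3). On both sides, summands correspond to the indecomposable direct factors of $T$. ∎

**Example 5.4.** For $\mathfrak m=\mathcal O^+$, we may take $\mathcal B=\mathcal C$. The functor $-\otimes V$ is braided exactly when $V$ is transparent, so $\mathcal D\simeq\mathcal S$. By Lemma 3.4, $\mathcal E_{\mathcal C}(\mathcal M)_1$ corresponds to $\mathcal M$, regarded as an $\mathcal S$-module category. Thus $\mathcal E_{\mathcal C}(\mathcal M)_1\simeq\mathcal C_T$ for an algebra $T\in\mathcal S$ with $\mathcal M\simeq\mathcal S_T$. Compare [Dé, Su].

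### 5.3. The tensor category of a sector

**Proposition 5.5.** *We have $\mathrm{FPdim}\,\mathcal D=\mathrm{FPdim}\,\mathcal S/\mathrm{FPdim}\,\Gamma$. Moreover, $\mathcal Z(\mathcal D)$ contains $\mathcal S_\Gamma$ as a braided tensor subcategory equal to its own centralizer.*

*Proof.* The action $\triangleright_\Gamma$ makes $\mathcal B$ an indecomposable $\mathcal C_\Gamma$-module category. It is exact, because projectives of $\mathcal C_\Gamma$ are summands of objects $P\otimes\Gamma$ with $P$ projective. A $\mathcal C$-module functor commutes with the coequalizers defining $\triangleright_\Gamma$ exactly when it is $\mathcal O$-linear. So the dual category of $\mathcal C_\Gamma$ is the subcategory $\mathcal A_1\subset\mathcal A$ of $\mathcal O$-linear functors, and

$$\mathrm{FPdim}\,\mathcal A_1=\mathrm{FPdim}\,\mathcal C/\mathrm{FPdim}\,\Gamma.$$

Since the objects $\alpha(X^+)$ are central, there is a tensor functor

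$$\Theta\colon\mathcal C\boxtimes\mathcal D\to\mathcal A_1,\qquad X\boxtimes F\mapsto\alpha(X^+)F.$$

Let $F\in\mathcal A_1$, and let $P$ be a projective generator. The right adjoint in Proposition 3.3(b) is faithful, so the counit

$$\alpha((P^*)^+)\,(\alpha(P^+)F)^{\mathrm{br}}\longrightarrow F$$

is an epimorphism. Hence $\Theta$ is surjective.

Let $X_i$ and $F_j$ be the simple objects of $\mathcal C$ and $\mathcal D$, with projective covers $P_i$ and $Q_j$. By (5.1),

$$[\Theta^R(\mathrm{id}):X_i\boxtimes F_j]=\dim\mathrm{Hom}\big(\alpha(P_i^+)Q_j,\mathrm{id}\big)=\dim\mathrm{Hom}_{\mathcal D}\big(Q_j,\alpha(({}^*P_i)_{\mathcal S})\big).$$

The object $({}^*P_i)_{\mathcal S}$ is the injective hull of ${}^*X_i$ in $\mathcal S$ if $X_i$ is transparent, and is zero otherwise. Therefore

$$\mathrm{FPdim}\,\Theta^R(\mathrm{id})=\sum_i\mathrm{FPdim}(X_i)\,\mathrm{FPdim}\big(({}^*P_i)_{\mathcal S}\big)=\mathrm{FPdim}\,\mathcal S.$$

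The dimension formula now follows from (P1).

For the second claim, (P2) gives a full embedding $\mathcal S_\Gamma\subset\mathcal Z(\mathcal C_\Gamma)\simeq\mathcal Z(\mathcal A_1)$, which sends $V$ to $V\triangleright_\Gamma-$. This functor is a quotient of $\alpha(V)$, so it lies in $\mathcal D$. Restricting half-braidings gives a faithful braided tensor functor $\mathcal S_\Gamma\to\mathcal Z(\mathcal D)$.

To see that it is full, let $\phi$ be a morphism in $\mathcal Z(\mathcal D)$ between two objects of the image. Since $V$ is transparent, the half-braiding of $V\triangleright_\Gamma-$ with $\alpha(X^+)$ is inverse to its module constraint at $X$. So $\phi$, being a module transformation, commutes with these half-braidings too. Every object of $\mathcal A_1$ is a quotient of some $\alpha(X^+)F$ with $F\in\mathcal D$. Hence $\phi$ is a morphism in $\mathcal Z(\mathcal A_1)$, and it comes from $\mathcal S_\Gamma$.

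Finally, $\mathrm{FPdim}\,\mathcal Z(\mathcal D)=(\mathrm{FPdim}\,\mathcal S_\Gamma)^2$. By (P4), the symmetric subcategory $\mathcal S_\Gamma$ is its own centralizer. ∎

**Lemma 5.6.** *If $\mathcal S$ is of group type, then $\alpha\colon\mathcal S\to\mathcal D$ preserves projectives. In that case a $\mathcal D$-module category is exact if and only if it is exact over $\mathcal S$.*

*Proof.* By Proposition 4.3 and (4.2), $\mathcal S'$ is a direct summand of $\mathcal Z(\mathcal C)$. Let $P$ be the injective hull of $\mathbf 1$ in $\mathcal C$. Then $P^+\otimes P^-$ is projective in $\mathcal Z(\mathcal C)$ by Proposition 3.3(a). Its image in $\mathcal A$ is projective by (P1) and (P2).

Equation (2.2) says that $e_{P,-}$ is an isomorphism of module functors $\alpha(P^-)\cong\alpha(P^+)$. So $\alpha((P\otimes P)^+)$ is projective, hence injective, in $\mathcal A$. The functor $(-)^{\mathrm{br}}$ has an exact left adjoint, so it preserves injectives. By (5.1), $\alpha(Y)$ is projective in $\mathcal D$, where $Y=(P\otimes P)_{\mathcal S}\ne0$.

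Every projective $Q\in\mathcal S$ is a summand of $Q\otimes Y^*\otimes Y$. This proves the first assertion, and with it that exactness over $\mathcal D$ implies exactness over $\mathcal S$.

For the converse, let $Q$ be the projective cover of $\mathbf 1$ in $\mathcal S$. A projective $F\in\mathcal D$ is a summand of $\alpha(Q)F$. So $N\triangleleft F$ is a summand of $(N\triangleleft\alpha(Q))\triangleleft F$, which is projective. ∎

**Corollary 5.7.** *Suppose that $\mathrm{char}\,\Bbbk=0$ and $\mathcal S=\mathrm{Rep}(G)$, and let $\mathfrak m$ be the class of $g\in G$. Then $\mathcal D$ is Morita equivalent to $\mathrm{Vec}^\omega_{C_G(g)}$ for some 3-cocycle $\omega$. This holds whether or not $\mathcal C$ is semisimple.*

*Proof.* By Lemma 5.6, $\mathcal D$ is fusion. By Proposition 5.5, $\mathcal S_\Gamma=\mathrm{Rep}(C_G(g))$ is Lagrangian in $\mathcal Z(\mathcal D)$. A nondegenerate fusion category with such a subcategory is equivalent to some $\mathcal Z(\mathrm{Vec}^\omega_{C_G(g)})$ [DGNO, §4.4]. Fusion categories with braided equivalent centers are Morita equivalent [ENO2, Theorem 3.1]. ∎

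## 6. Properties of reflective centers and reflective algebras

Let $\mathcal M\ne0$. For each sector choose $\mathcal B_{\mathfrak m}$ as in Lemma 4.2(c), taking $\mathcal B_{\mathcal O^+}=\mathcal C$. Lemma 3.4 gives

$$\mathrm{Fun}_{\mathrm{br}}\big(\mathcal B_{\mathfrak m},\mathcal E_{\mathcal C}(\mathcal M)_{\mathfrak m}\big)\simeq\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M).\tag{6.1}$$

This category is nonzero. Here $\mathcal D_{\mathfrak m}$ acts by precomposition, and $X\in\mathcal S$ acts by $F\mapsto X\triangleright F(-)$.

### 6.1. Summands and exactness

**Theorem 6.1.** *The summands of $\mathcal E_{\mathcal C}(\mathcal M)$ correspond bijectively to the summands of the $\mathcal D_{\mathfrak m}$-module categories $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$, as $\mathfrak m$ varies.*

*In particular, $\mathcal E_{\mathcal C}(\mathcal M)$ is indecomposable if and only if $\mathcal O^+$ is nilpotent and $\mathcal M$ is indecomposable over $\mathcal S$. In characteristic zero, this means that $\mathcal C$ is nondegenerate and $\mathcal M$ is indecomposable as a linear category.*

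*Proof.* The bijection follows from Lemma 4.2(b), Theorem 5.3 and (6.1). Each sector contributes a summand, so indecomposability forces $\mathcal O^+$ to be the only maximal ideal. Example 5.4 then gives the criterion.

In characteristic zero, $\mathcal S=\mathrm{Rep}(G,z)$ for a finite supergroup $G$. The identity component of $G$ defines an idempotent in $\mathrm{Hom}(\mathbf 1,\mathcal O)$. If $\mathcal O^+$ is nilpotent, then $G$ is connected, so $z=1$. Since $z$ acts by parity, $G$ is trivial. ∎

**Theorem 6.2.** *The following are equivalent.*

(i) *$\mathcal E_{\mathcal C}(\mathcal M)$ is exact over $\mathcal C$.*

(ii) *$\mathcal S$ is of group type, and $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$ is exact over $\mathcal S$ for each $\mathfrak m$.*

(iii) *$\mathcal S$ is of group type, and $\mathrm{Fun}_{\mathcal C}(\mathcal B,\mathcal M)$ is exact over $\mathcal S$ for every exact braided module category $\mathcal B$.*

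*In characteristic zero, (ii) says that $\mathcal S$ and all the categories $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$ are semisimple.*

*Proof.* If (i) holds, then $\mathfrak r=0$ by Lemmas 4.2(a) and 4.1. So $\mathcal S$ is of group type by Proposition 4.3.

Assume now that $\mathcal S$ is of group type. By (4.2), $\mathcal E_{\mathcal C}(\mathcal M)$ is the direct sum of its sectors. By Theorem 5.3, (6.1) and Lemma 5.6, the sector $\mathfrak m$ is exact if and only if $\mathrm{Fun}_{\mathcal C}(\mathcal B_{\mathfrak m},\mathcal M)$ is exact over $\mathcal S$. This proves that (i) and (ii) are equivalent.

The argument applies to any choice of $\mathcal B_{\mathfrak m}$, and every exact $\mathcal B$ is a sum of such choices. This gives (iii). The last sentence follows from (P6). ∎

### 6.2. Semisimplicity

**Theorem 6.3.** *$\mathcal E_{\mathcal C}(\mathcal M)$ is semisimple if and only if $\mathcal M$ is semisimple, $\mathcal S$ is of group type, and the projective cover $P$ of $\mathbf 1$ in $\mathcal C$ is transparent. In characteristic zero, this is equivalent to semisimplicity of $\mathcal C$ and $\mathcal M$.*

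*Proof.* Suppose that $\mathcal E_{\mathcal C}(\mathcal M)$ is semisimple. Then so is its closed subcategory $\mathcal M$, and $\mathcal S$ is of group type by Theorem 6.2.

By Example 5.4, $\mathcal C_T$ is semisimple for a nonzero algebra $T\in\mathcal S$. The module $T$ is then a summand of $P\otimes T$, so $T$ is projective in $\mathcal C$. Hence $P$ is a summand of the transparent projective object $T^*\otimes T$, which surjects onto $\mathbf 1$.

Conversely, assume the three conditions. As in the proof of Lemma 5.6, $P^+\otimes P^-$ is projective in $\mathcal Z(\mathcal C)$. It equals $(P\otimes P)^-$, because $P$ is transparent. The epimorphism $(P\otimes P)^-\to\mathbf 1$ therefore lifts along the counit $I(\mathbf 1)\to\mathbf 1$.

By (P5), $\mathrm{Hom}(Y^-,I(\mathbf 1))\cong\mathrm{Hom}_{\mathcal C}(Y,\delta)$, naturally in $Y$. So the lift factors through a morphism $\delta^-\to I(\mathbf 1)$. The composite $\delta^-\to I(\mathbf 1)\to\mathbf 1$ is a nonzero map of simple objects. Thus $\mathbf 1$ is a direct summand of $I(\mathbf 1)$.

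Write $\mathcal M=\mathcal C_A$. Every $N\in\mathcal Z(\mathcal C)_{A^-}$ is now a summand of $I(\mathbf 1)\otimes N$. The adjunction isomorphisms

$$\mathrm{Hom}_{\mathcal Z(\mathcal C)}(I(\mathbf 1)\otimes N,N_1)\cong\mathrm{Hom}_{\mathcal Z(\mathcal C)}(I(\mathbf 1),N_1\otimes N^*)\cong\mathrm{Hom}_{\mathcal C}(N,N_1)$$

match the $A$-linear maps on the two sides. Since $\mathcal M$ is semisimple, $\mathrm{Hom}_{\mathcal M}(N,N_1)$ is exact in $N_1$. So $I(\mathbf 1)\otimes N$ is projective, and hence so is $N$.

In characteristic zero, group type means that $\mathcal S$ is semisimple. Then $P\in\mathcal S$ if and only if $P=\mathbf 1$. ∎

### 6.3. Nondegeneracy

Let $\mathcal N$ be an indecomposable exact braided module category. The actions (2.4) define a morphism

$$\theta\colon L\to\int_{N\in\mathcal N}\underline{\mathrm{Hom}}(N,N).$$

Following [WY], $\mathcal N$ is *nondegenerate* if $\theta$ is an isomorphism. It is *weakly factorizable* if the induced map $\mathrm{Hom}(\mathbf 1,L)\to\mathrm{End}(\mathrm{id}_{\mathcal N})$ is bijective.

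**Corollary 6.4.** *The following are equivalent: $\mathcal N$ is nondegenerate; $\mathcal N$ is weakly factorizable; $\mathcal C$ is nondegenerate. When they hold, $\mathcal N\simeq\mathcal C$ as braided module categories.*

*Proof.* The first condition implies the second.

Assume the second. By (4.1), elements of $\mathrm{Hom}(\mathbf 1,\mathcal O)$ act by module endomorphisms of $\mathrm{id}_{\mathcal N}$, and these are scalars by (P2). So $\mathrm{Hom}(\mathbf 1,\mathcal O)$ is spanned by the unit $u$.

By (P4), $\mathcal O$ contains $\bigoplus X^*\otimes X$, where $X$ runs over the simple objects of $\mathcal S$. Each term contains $\mathbf 1$, so $\mathbf 1$ is the only simple object of $\mathcal S$. The Hopf algebra $\mathcal O$ has a nonzero integral defined on an invertible object [BKLT]. This integral must be a multiple of $u$, which gives $\mathrm{id}_{\mathcal O}=u\varepsilon$. Hence $\mathrm{FPdim}\,\mathcal S=\mathrm{FPdim}\,\mathcal O=1$.

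Finally, if $\mathcal S=\mathrm{Vec}$, then $\mathcal N\simeq\mathcal C$ by Theorem 5.3 and Example 5.4. The regular module category over a nondegenerate $\mathcal C$ is nondegenerate [WY]. ∎

### 6.4. The Hopf case and examples

Let $H$ be a finite-dimensional quasitriangular Hopf algebra, and let $A\ne0$ be a finite-dimensional left $H$-comodule algebra. By [LWY, Theorem B], the preceding results apply to $R_H(A)\text{-}\mathrm{mod}$.

**Corollary 6.5.** *Suppose that $\mathrm{char}\,\Bbbk=0$.*

(a) *$R_H(A)$ is semisimple if and only if $H$ and $A$ are semisimple.*

(b) *$R_H(A)$ is not a product of two nonzero $H$-comodule algebras if and only if $H$ is factorizable and $A$ has no nontrivial central idempotent.*

*Proof.* Apply Theorems 6.3 and 6.1. ∎

In any characteristic, Theorems 6.1 and 6.2 show that $\mathcal E_{\mathcal C}(\mathcal M)$ is both exact and indecomposable precisely when $\mathcal S=\mathrm{Vec}$ and $\mathcal M\simeq\mathrm{Vec}$. For Hopf algebras, this is the $H$-simplicity criterion of [Su].

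Both implications in Corollary 6.5(a) fail in characteristic $p$. Take $R$-matrix $1\otimes1$ and $A=\Bbbk$.

- For $H=\Bbbk[\mathbb Z/p]$, the algebra $R_H(\Bbbk)=\Bbbk^{\mathbb Z/p}$ is semisimple, although $H$ is not.
- For the semisimple Hopf algebra $H=\Bbbk^{\mathbb Z/p}$, the algebra $R_H(\Bbbk)=\Bbbk[\mathbb Z/p]$ is not semisimple.

The second example shows that the semisimplicity assertion of [LWY, Theorem A(b)] needs an extra hypothesis in positive characteristic. Theorem 6.3 supplies the exact one.

We close by showing that the sectors $\mathfrak m\ne\mathcal O^+$ cannot be omitted from Theorem 6.2.

**Example 6.6.** Let $\mathrm{char}\,\Bbbk=0$, and let $\mathcal C$ be the category of supermodules over the exterior algebra on two odd primitive elements $x,y$. Put $\Omega=x\otimes y-y\otimes x$, and let $c=\tau\exp(\Omega)$, where $\tau$ is the super flip. Since $\tau$ commutes with $\Omega$, the double braiding is $\exp(2\Omega)$. Hence $\mathcal S=\mathrm{sVec}$, which is of group type.

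Let $\mathcal M=\mathrm{sVec}$, with $\mathcal C$ acting through the forgetful functor. As $\mathcal M$ is semisimple, the sector $\mathcal E_{\mathcal C}(\mathcal M)_1$ is exact by Theorem 5.3 and Example 5.4.

Let $\pi_X$ be the parity operator of $X$, and set

$$e_{X,M}=\pi_X\exp(-2xy)|_X\otimes\mathrm{id}_M.$$

We have $\Delta(xy)=xy\otimes1+1\otimes xy+\Omega$, and $\pi_X\otimes1$ anticommutes with $\Omega$. Therefore both sides of (2.1) equal $(e_X\otimes e_Y)\exp(-2\Omega)$, and both sides of (2.2) equal $e_X\otimes\mathrm{id}$. So $\mathcal M$ is itself an indecomposable exact braided module category.

Duals of fusion categories are fusion in characteristic zero [ENO1]. Since $\mathcal C$ is not semisimple, neither is its dual $\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal M)$. By Theorem 6.2(iii), $\mathcal E_{\mathcal C}(\mathcal M)$ is not exact.
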